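\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\N{\mathsf N}
\def\gl{\mathfrak{gl}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Flags}{Flag}

\begin{document}

\title[Rational smoothness of Hessenberg varieties]{Rational smoothness of regular nilpotent Hessenberg varieties in Lie type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a Hessenberg function on $\{1,\dots,n\}$ with $h(i)>i$ for $i<n$, and let $\N$ be a regular nilpotent matrix. The Hessenberg variety $\Hess(\N,h)$ is usually singular, yet its rational cohomology is known to satisfy Poincar\'e duality, the hard Lefschetz theorem and the Hodge--Riemann relations. We determine when the local form of Poincar\'e duality holds as well. Our first main result is that $\Hess(\N,h)$ is rationally smooth if and only if $h$ takes at most two values. In particular, the Peterson variety in $\Flags(\C^n)$ is not a rational homology manifold for $n\geq4$. Our second main result extends this criterion to all regular non-semisimple matrices outside three Jordan types. The proofs combine the decomposition theorem with two explicit local models: spaces of jets on a quadric cone, and suspensions of reducible plane curves.
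\end{abstract}

\maketitle

\section{Introduction and statement of main results (Theorem A and Theorem B)}

Hessenberg varieties are closed subvarieties of the flag variety $\Flags(\C^n)$ which are defined by bounding how far a fixed matrix may move a flag \cite{DPS}. They are paved by affine spaces \cite{Ty}. Among them is the Peterson variety $Pet_n$, which encodes the quantum cohomology of partial flag varieties \cite{Ko,Ri}. When the matrix is regular semisimple these varieties are smooth, but for other regular matrices they are usually singular, and their singularities have been examined from several directions. Insko and Yong \cite{IY} found the singular locus of $Pet_n$ and showed that it is normal only for $n\leq3$. Abe, DeDieu, Galetto and Harada \cite{ADGH} proved that regular nilpotent Hessenberg varieties are local complete intersections. Abe and Insko \cite{AI} identified their singular permutation flags and decided which of them are normal. Singular loci in other families are described in \cite{EPS,IPW}.

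Rational cohomology sees remarkably little of these singularities. The Betti numbers of every regular Hessenberg variety are palindromic, by work of Brosnan and Chow \cite{BC} and of Precup \cite{Pr}. In the regular nilpotent case the cohomology ring is a Poincar\'e duality algebra \cite{AHHM} which satisfies the hard Lefschetz theorem and the Hodge--Riemann relations \cite{AHMMS}. B\u alibanu and Crooks \cite{BaCr} extended these properties to all regular elements. The usual reason for a singular projective variety to behave in this way is that it is \emph{rationally smooth}, i.e.\ that it has the local rational cohomology of a manifold. For Schubert varieties, palindromic Betti numbers even force rational smoothness, by the theorem of Carrell and Peterson \cite{Ca}. One is therefore led to ask which regular nilpotent Hessenberg varieties are rationally smooth. We do not know of a place where this question is formally posed, and the works above leave it unanswered. We answer it here in Lie type A.

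To state the results, write $[n]=\{1,\dots,n\}$. A \textbf{Hessenberg function} is a weakly increasing map $h\colon[n]\to[n]$ with $h(i)\geq i$ for all $i$. It is \textbf{indecomposable} if $h(i)>i$ for all $i<n$. For $A\in\gl(n,\C)$, the \textbf{Hessenberg variety} is
\[
\Hess(A,h):=\{V_\bullet\in\Flags(\C^n)\mid AV_i\subset V_{h(i)}\text{ for all }i\in[n]\}.
\]
The matrix $A$ is \textbf{regular} if it has one Jordan block for each eigenvalue, and $\N$ always denotes a regular nilpotent matrix.

\begin{theoremA*}
Let $h\colon[n]\to[n]$ be an indecomposable Hessenberg function. Then $\Hess(\N,h)$ is rationally smooth if and only if $h$ takes at most two values, that is,
\[
h=(n,\dots,n)\qquad\text{or}\qquad h=(\underbrace{k,\dots,k}_{j},n,\dots,n)\ \text{ for some }1\leq j<k<n.
\]
\end{theoremA*}

Three comments are in order. First, Theorem A settles the question for every Hessenberg function, since for decomposable $h$ the variety is a product of smaller ones (Corollary~\ref{cor:product}). Second, rational smoothness is rare. It holds for $1+\binom{n-1}{2}$ of the $\frac1n\binom{2n-2}{n-1}$ indecomposable Hessenberg functions, and the first exception is $Pet_4$, where $h=(2,3,4,4)$. Third, the failure is not just a matter of non-normality. For $h=(3,4,5,5,5)$ the variety is normal by \cite{AI}, and it is not rationally smooth.

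We deduce Theorem A from a statement about arbitrary regular matrices. It involves the following condition on a regular matrix $A$:
\begin{equation}\tag{$*$}\label{star}
\text{$A$ has a Jordan block of size at least $4$, or two Jordan blocks whose sizes are not coprime.}
\end{equation}

\begin{theoremB*}
Let $h\colon[n]\to[n]$ be an indecomposable Hessenberg function and let $A\in\gl(n,\C)$ be regular.
\begin{enumerate}
\item If $h$ takes at most two values, then $\Hess(A,h)$ is rationally smooth.
\item If $h$ takes at least three values and $A$ satisfies \eqref{star}, then $\Hess(A,h)$ is not rationally smooth.
\end{enumerate}
\end{theoremB*}

Let us indicate how the proofs go. A variety is rationally smooth exactly when its constant sheaf is a semisimple complex. By the decomposition theorem, this property descends along any base change of a projective surjection between smooth varieties. We use this to reduce part (2), for all $h$ at once, to two auxiliary varieties. At a suitable point, each of them is a suspension of a plane curve with several branches. For $A=\N$ this curve is the spectrum of the quantum cohomology ring of the Grassmannian of $2$-planes in $\C^n$, which is known to occur inside the Peterson variety \cite{Ri}. For part (1) we view $\C^n$ as a cyclic $\C[z]$-module and identify the singularities with those of spaces of jets on a quadric cone.

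Several of the ingredients have antecedents. The decomposition theorem for projections to partial flag varieties was used by Abreu and Nigro \cite{AN} to study the characters attached to regular semisimple matrices. The bases in Section~\ref{sec:second} are instances of the normal form used in control theory to define zero dynamics \cite{Is}. For a quadric of rank four, the result of Section~\ref{sec:jets} amounts to the rational smoothness of the spherical Schubert varieties in the affine Grassmannian of $\GL_2$, which follows from \cite{Lu}. In higher rank it is closely related to the work of Chen and O'Brien \cite{CO} on loop spaces of symmetric varieties. We give a direct proof.

Theorem B falls short of a complete classification for regular matrices. Apart from the semisimple ones, the regular matrices violating \eqref{star} are those with Jordan block sizes $(2,1,\dots,1)$, $(3,1,\dots,1)$ or $(3,2,1,\dots,1)$. We do not decide these three cases when $h$ takes more than two values. We also do not treat other Lie types.

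Section~\ref{sec:background} fixes notation and establishes the descent principle. Section~\ref{sec:jets} treats jets on a quadric cone, and Section~\ref{sec:first} deduces part (1) of Theorem B. The two auxiliary varieties are studied in Section~\ref{sec:aux}, and the proofs of Theorems A and B are completed in Section~\ref{sec:second}. Section~\ref{sec:PD} compares our results with the known global duality.

\section{Background and preliminaries}\label{sec:background}

This section collects the terminology for Hessenberg functions and the facts about perverse sheaves which we use later.

\subsection{The setup}
Varieties are complex, quasi-projective and possibly reducible, and they carry the classical topology. Scheme structures play no role. Cohomology and sheaves have coefficients in $\Q$. We put $V=\C^n$, and we write $\varphi Av$ for $\varphi(Av)$ when $\varphi\in V^*$ and $v\in V$.

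\begin{definition}
A \textbf{corner} of a Hessenberg function $h$ is a pair $(j,k)$ with $j<n$ and $k=h(j)<h(j+1)$.
\end{definition}

The number of corners is one less than the number of values of $h$. A flag lies in $\Hess(A,h)$ if and only if $AV_j\subset V_k$ for every corner $(j,k)$. If $h$ is indecomposable, then every corner satisfies $j<k<n$. We will also use the universal family
\[
\mathcal X_h:=\{(A,V_\bullet)\in\gl(n,\C)\times\Flags(\C^n)\mid V_\bullet\in\Hess(A,h)\}.
\]
It is a vector bundle over $\Flags(\C^n)$, and hence smooth.

If $A$ is regular with characteristic polynomial $f$, we identify $V$ with $\C[z]/(f)$ in such a way that $A$ becomes multiplication by $z$.

\subsection{Rational smoothness and semisimple complexes}

\begin{definition}
A variety $X$ is \textbf{rationally smooth at $x$} if there is an integer $d$ such that, for every $y$ in a neighborhood of $x$, the group $H^i(X,X\setminus\{y\})$ is $\Q$ for $i=2d$ and is zero otherwise. It is \textbf{rationally smooth} if this holds at every point.
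\end{definition}

By the K\"unneth formula, a product is rationally smooth at a point if and only if both factors are rationally smooth at its coordinates. In particular, if $Y\to X$ is a smooth morphism, then $Y$ is rationally smooth at a point if and only if $X$ is rationally smooth at its image. We use these two remarks freely.

A bounded constructible complex is \textbf{semisimple} if it is a finite direct sum of shifts of simple perverse sheaves. By the Krull--Schmidt property, a direct summand of such a complex is again semisimple. For $X$ irreducible, $\IC_X$ denotes the simple perverse sheaf extending $\Q[\dim X]$ from the smooth locus. We need the following standard results.
\begin{enumerate}
\item[(F1)] A connected variety $X$ is rationally smooth if and only if it is irreducible and $\Q_X[\dim X]\cong\IC_X$ \cite{BM}.
\item[(F2)] If $Y$ is irreducible and $\pi\colon Y\to Z$ is projective, then $R\pi_*\IC_Y$ is semisimple. This is the decomposition theorem \cite{BBD,dCM}.
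\item[(F3)] If $X$ has pure dimension $d$ and is defined by $r$ equations in a smooth variety of dimension $d+r$, then $\Q_X[d]$ is perverse \cite[Section 5.1]{Di}.
\item[(F4)] Let $\Gamma$ be the affine cone over a smooth connected projective variety $Y$, with hyperplane class $\omega$. The $i$-th cohomology of the stalk of $\IC_\Gamma[-\dim\Gamma]$ at the vertex is $H^i(Y)/\omega H^{i-2}(Y)$ for $0\leq i\leq\dim Y$, and is zero otherwise \cite{dCM}.
\end{enumerate}

\begin{lemma}\label{lem:semisimple}
A variety $X$ is rationally smooth if and only if $\Q_X$ is semisimple.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. One implication is (F1). For the other, $\Q_X$ is indecomposable because its endomorphism ring is $H^0(X)=\Q$. If it is semisimple, it is therefore a shift of a single simple perverse sheaf. The support of a simple perverse sheaf is irreducible, so $X$ is irreducible. Restricting to the smooth locus identifies $\Q_X[\dim X]$ with $\IC_X$, and (F1) applies.
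\end{proof}

The next lemma is used in both halves of Theorem B. Note that it requires no transversality of $\rho$.

\begin{lemma}\label{lem:descent}
Let $\pi\colon\mathcal Y\to\mathcal Z$ be a surjective projective morphism, where $\mathcal Y$ is smooth and $\mathcal Z$ is irreducible. Let $\rho\colon Z\to\mathcal Z$ be any morphism, and suppose that $Y:=Z\times_{\mathcal Z}\mathcal Y$ is rationally smooth. Then $\rho^*\IC_{\mathcal Z}$ is semisimple. If $\mathcal Z$ is smooth, then $Z$ is rationally smooth.
\end{lemma}

\begin{proof}
The complex $R\pi_*\Q_{\mathcal Y}$ is semisimple by (F2). Over a small dense Zariski open set, its $0$-th cohomology sheaf is the permutation local system on the connected components of the fibers. This contains the constant sheaf as a summand. Hence a shift of $\IC_{\mathcal Z}$ is a summand of $R\pi_*\Q_{\mathcal Y}$.

By proper base change, a shift of $\rho^*\IC_{\mathcal Z}$ is then a summand of the direct image of $\Q_Y$ under $Y\to Z$. That direct image is semisimple by (F1) and (F2), which proves the first claim. If $\mathcal Z$ is smooth, then $\rho^*\IC_{\mathcal Z}$ is a shift of $\Q_Z$, and Lemma~\ref{lem:semisimple} gives the second claim.
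\end{proof}

\section{Jets on a quadric cone}\label{sec:jets}

Here we prove that the local models for part (1) of Theorem B are rationally smooth. Fix $m\geq1$. Let $E=\C^{m+1}\oplus\C^{m+1}$, with the quadratic form $q(x,y)=\sum_ix_iy_i$. For integers $0\leq\nu<N$ define
\[
J_\nu^N:=\{v\in E\otimes\C[z]/(z^N)\mid \ord_z q(v)=\nu\},\qquad d_\nu^N:=(2m+2)N-\nu.
\]
Thus $J_\nu^N$ is defined by $\nu$ equations in the open set where the coefficient of $z^\nu$ in $q(v)$ is non-zero.

\begin{proposition}\label{prop:jets}
The variety $J_\nu^N$ is rationally smooth of pure dimension $d_\nu^N$.
\end{proposition}

\begin{proof}
Write $J=J_\nu^N$ and $d=d_\nu^N$. The map $v\mapsto q(v)\in\C[z]/(z^N)$ is a submersion wherever $v(0)\neq0$. So $J$ is smooth of dimension $d$ outside
\[
D:=\{v\in J\mid v(0)=0\}.
\]
If $\nu\leq1$ then $D$ is empty, and we are done.

Let $\nu\geq2$, and argue by induction on $\nu$. Division by $z$ identifies $D$ with $J_{\nu-2}^{N-1}$. Hence $D$ is rationally smooth of pure dimension $d_{\nu-2}^{N-1}=d-2m$. Every component of $J$ has dimension at least $d$, so $J$ has pure dimension $d$. By (F3) and (F1), the complexes $\Q_J[d]$ and $\Q_D[d-2m]$ are perverse.

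Let $\Gamma=\{q=0\}\subset E$, and define $\rho\colon J\to\Gamma$ by $\rho(v)=v(0)$. Let $OG$ be the variety of maximal isotropic subspaces of $E$, and put
\[
\mathcal Y=\{(\Lambda,e)\in OG\times E\mid e\in\Lambda\}.
\]
This variety is smooth, and its projection to the irreducible cone $\Gamma$ is projective and surjective. Its base change along $\rho$ is
\[
Y=\{(\Lambda,v)\in OG\times J\mid v(0)\in\Lambda\}.
\]
The orthogonal group acts transitively on $OG$, so $Y\to OG$ is a locally trivial fibration. The fiber over $\Lambda=\C^{m+1}\oplus0$ consists of the vectors $v=(x,zy')$ with $\ord_zq(x,y')=\nu-1$. Here $x$ is taken modulo $z^N$ and $y'$ modulo $z^{N-1}$. This fiber is $J_{\nu-1}^{N-1}\times\C^{m+1}$, so $Y$ is rationally smooth by induction. By Lemma~\ref{lem:descent}, the complex
\[
K:=\rho^*\IC_\Gamma[-\dim\Gamma]
\]
is semisimple.

The variety $\Gamma$ is the cone over a smooth quadric of dimension $2m\geq2$. By (F4), the non-zero cohomology sheaves of $\IC_\Gamma[-\dim\Gamma]$ are $\Q_\Gamma$ in degree $0$ and a rank one skyscraper at the vertex in degree $2m$. Pulling back the truncation triangle and shifting, we get a distinguished triangle
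\[
\Q_J[d]\longrightarrow K[d]\longrightarrow\Q_D[d-2m]\xrightarrow{\ +1\ }.
\]
Its outer terms are perverse, so it is a short exact sequence of perverse sheaves. Thus $\Q_J[d]$ is a subobject of a semisimple perverse sheaf, and is itself semisimple. Lemma~\ref{lem:semisimple} completes the induction.
\end{proof}

\section{First part of proof of Theorem B: at most one corner}\label{sec:first}

The aim of this section is to show that, when $h$ has one corner, $\Hess(A,h)$ is locally a product of the varieties of Section~\ref{sec:jets}, up to smooth factors. The idea is to write the condition $AV_j\subset V_k$ as a linear system over $\C[z]/(f)$, and then to let the coefficients of that system vary freely.

\begin{proof}[Proof of Theorem B (1)]
If $h$ has no corner, then $\Hess(A,h)$ is the flag variety. Suppose that $(j,k)$ is the only corner, and put $m=k-j\geq1$. Then $\Hess(A,h)$ is a bundle, with fiber a product of flag varieties, over
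\[
X=\{(V_j\subset V_k)\mid AV_j\subset V_k\}.
\]
It suffices to show that $X$ is rationally smooth.

\smallskip
\textbf{Step 1.} Identify $V$ with $R=\C[z]/(f)$. Let $I$ be the $k\times j$ matrix whose top $j$ rows form the identity matrix and whose other rows are zero. Regard elements of $R^k$ as row vectors, and set
\[
\widehat X=\{(y,M)\in R^k\times\Mat_{k\times j}(\C)\mid y_1,\dots,y_k\text{ are linearly independent over }\C,\ \ y(zI-M)=0\}.
\]
A point of $\widehat X$ is a point of $X$ together with a basis of $V_k$ whose first $j$ vectors span $V_j$. So $\widehat X\to X$ is smooth and surjective. We compare $\widehat X$ with
\[
W(R)=\{(y,\alpha)\in R^k\times\Mat_{k\times j}(R)\mid y\alpha=0\}.
\]

We claim that the morphism
\[
\mu\colon\GL_k(R)\times\Mat_{k\times j}(\C)\to\Mat_{k\times j}(R),\qquad(\gamma,M)\mapsto\gamma(zI-M),
\]
is smooth. By equivariance, it is enough to show that its differential at $(1,M)$ is onto. The image of this differential contains the constant matrices. For each $\beta\in\Mat_{k\times j}(R)$ it also contains
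\[
\beta I^{t}(zI-M)=z\beta-\beta I^{t}M.
\]
By induction on $i$, it therefore contains $z^i\Mat_{k\times j}(\C)$ for all $i$. This proves the claim.

The base change of $W(R)\to\Mat_{k\times j}(R)$ along $\mu$ contains $\GL_k(R)\times\widehat X$ as an open subset. Explicitly, the morphism
\[
\GL_k(R)\times\widehat X\to W(R),\qquad(\gamma,y,M)\mapsto\big(y\gamma^{-1},\,\gamma(zI-M)\big),
\]
is smooth. So it suffices to fix $(y,M)\in\widehat X$ and to show that $W(R)$ is rationally smooth at $(y,\alpha)$, where $\alpha=zI-M$.

\smallskip
\textbf{Step 2.} The ring $R$ is the product of its localizations at the eigenvalues of $A$, and $W(R)$ splits accordingly. We may therefore consider one eigenvalue at a time. After translating $z$, assume that it is $0$. Let $\nu$ be its multiplicity and put $R_0=\C[z]/(z^\nu)$. We must show that $W(R_0)$ is rationally smooth at the image of $(y,\alpha)$.

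Represent the entries of $y$ by polynomials of degree less than $n$. The entries of $y\alpha$ then have degree at most $n$ and are divisible by $f$. Hence
\begin{equation}\label{eq:lambda}
y\alpha=f\lambda\quad\text{in }\C[z]^j,\text{ for a constant row vector }\lambda\in\C^j.
\end{equation}
If $c\in\C^j$ is non-zero and $\alpha(0)c=0$, then $f\lambda c=z\,(yIc)$. This is non-zero, because the $y_i$ are linearly independent. So $\lambda$ is injective on $\ker\alpha(0)$, and this kernel has dimension at most one.

If the kernel is zero, then near our point $W(R_0)$ is a vector bundle over an open subset of $\Mat_{k\times j}(R_0)$, and it is smooth there.

Otherwise, we make constant changes of basis in $\C^j$ and $\C^k$ so that
\[
\alpha=\begin{pmatrix}\alpha_{11}&\alpha_{12}\\ \alpha_{21}&\alpha_{22}\end{pmatrix},\qquad y=(y',y''),
\]
where $\alpha_{11}$ has size $(j-1)\times(j-1)$ and is invertible at $z=0$, and the last column of $\alpha$ vanishes at $z=0$. The last entry of $\lambda$ is then non-zero. On the open subset where $\alpha_{11}$ is invertible, the equations of $W(R_0)$ read
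\[
y'=-y''\alpha_{21}\alpha_{11}^{-1},\qquad y''x=0,\qquad\text{where }x:=\alpha_{22}-\alpha_{21}\alpha_{11}^{-1}\alpha_{12}.
\]
Using $x$ as a coordinate in place of $\alpha_{22}$, we see that this open subset is the product of a smooth variety with
\[
T=\{v\in E\otimes R_0\mid q(v)=0\},\qquad v=(x,y'').
\]

Now compute $x$ for our fixed point over $\C[[z]]$ rather than over $R_0$. By \eqref{eq:lambda},
\[
y''x=y\alpha\begin{pmatrix}-\alpha_{11}^{-1}\alpha_{12}\\1\end{pmatrix}=f\cdot\lambda\begin{pmatrix}-\alpha_{11}^{-1}\alpha_{12}\\1\end{pmatrix}.
\]
Since $\alpha_{12}(0)=0$, this is $f$ times a unit, and so has order exactly $\nu$. Thus our point of $T$ lies in the image of the truncation map $J_\nu^{\nu+1}\to T$. This map is smooth, because $J_\nu^{\nu+1}$ is open in $T\times E$. By Proposition~\ref{prop:jets}, $T$ is rationally smooth at our point, as required.
\end{proof}

\section{Two auxiliary varieties and their singularities}\label{sec:aux}

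We now prepare for part (2) of Theorem B. We introduce two varieties which do not depend on $h$, and we show that they are not rationally smooth when \eqref{star} holds. Throughout this section $n\geq4$, which \eqref{star} implies.

For $A\in\gl(n,\C)$ put
\[
B(A)=\{(v,\varphi)\in V\times V^*\mid \varphi v=\varphi Av=0,\ \ v\wedge Av\neq0,\ \ \varphi\wedge\varphi A\neq0\}.
\]
This is an open subset of a vector bundle of rank $n-2$ over an open subset of $V$, so it is smooth. Let $F$ be the function $\varphi A^2v$ on $B(A)$. The first auxiliary variety is
\[
Z(A)=\{([v],[\varphi])\in\PP(V)\times\PP(V^*)\mid(v,\varphi)\in B(A),\ F(v,\varphi)=0\}.
\]
The second is
\[
Z'(A)=\{L_1\subset L_2\subset M_2\subset M_1\subset V\mid AL_1\subset M_2,\ AL_2\subset M_1\},
\]
where $L_i$ has dimension $i$ and $M_i$ has codimension $i$.

\begin{proposition}\label{prop:bad}
If $A$ is regular and satisfies \eqref{star}, then neither $Z(A)$ nor $Z'(A)$ is rationally smooth.
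\end{proposition}

The proof rests on two lemmas. The first describes the obstruction. Weighted homogeneous polynomials are understood to have positive weights.

\begin{lemma}\label{lem:suspension}
Let $C(s_1,s_2)$ be a weighted homogeneous polynomial whose zero set has $r\geq2$ irreducible components. For every $e\geq0$, the hypersurface
\[
S=\Big\{C(s_1,s_2)+\sum_{i=1}^ex_iy_i=0\Big\}\subset\C^{2e+2}
\]
is not rationally smooth at the origin.
\end{lemma}

\begin{proof}
The space $S$ is an open cone over its link, so $H^*(S,S\setminus\{0\})\cong H_c^*(S)$. If $e=0$, then $H^2_c(S)=\Q^r$, and we are done.

Let $e\geq1$. The closed subset $S_0=S\cap\{y=0\}$ is $\{C=0\}\times\C^e$, so $H_c^{2e+2}(S_0)=\Q^r$. Its complement is a bundle of affine spaces of dimension $e+1$ over $\C^e\setminus\{0\}$. Therefore
\[
H_c^{2e+3}(S\setminus S_0)\cong H^1_c(\C^e\setminus\{0\})=\Q.
\]
The long exact sequence gives $\dim H_c^{2e+2}(S)\geq r-1>0$. Since $2e+2<4e+2=2\dim S$, the lemma follows.
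\end{proof}

The second lemma is a normal form for $F$. For a monic quadratic $P=(z-t_1)(z-t_2)$ and $g\in\C[z]$, let $\partial_P(g)$ be the coefficient of $z$ in the remainder of $g$ modulo $P$. When $t_1\neq t_2$ we have
\[
\partial_P(g)=\frac{g(t_1)-g(t_2)}{t_1-t_2}.
\]
The pairing $(g,g')\mapsto\partial_P(gg')$ on $\C[z]/(P)$ is non-degenerate, since its Gram matrix in the basis $1,z$ has determinant $-1$.

\begin{lemma}\label{lem:normalform}
Suppose that $A$ is regular and satisfies \eqref{star}. Then there are holomorphic local coordinates centered at some point of $B(A)$, among them $s_1,s_2$ and $u_i,\psi_i$ for $0\leq i<n-4$, in which
\[
F=\varepsilon\cdot\Big(C(s_1,s_2)+\sum_iu_i\psi_i\Big).
\]
Here $\varepsilon$ is a unit and $C$ is a polynomial as in Lemma~\ref{lem:suspension}.
\end{lemma}

\begin{proof}
By \eqref{star}, we can choose roots $a,b$ of $f$ in one of two ways. Either $a=b$ has multiplicity $\nu\geq4$, or $a\neq b$ have multiplicities $\nu_1,\nu_2$ with $\gcd(\nu_1,\nu_2)\geq2$. In both cases the square of $P_0=(z-a)(z-b)$ divides $f$.

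Represent elements of $V=\C[z]/(f)$ by polynomials of degree less than $n$, and put
\[
v_0=f/P_0,\qquad\varphi_0=\partial_{P_0}.
\]
Since $P_0$ divides $v_0$, we have $\varphi_0A^iv_0=0$ for all $i$. The vectors $v_0$ and $Av_0$ have degrees $n-2$ and $n-1$, so they are independent. The covectors $\varphi_0$ and $\varphi_0A$ are independent by the non-degeneracy noted above. Thus $(v_0,\varphi_0)\in B(A)$, and we work near this point.

\smallskip
\emph{Coordinates for $v$.} Let $D\subset V$ be the space of polynomials of degree less than $n-2$. For $v$ near $v_0$ we have $V=D\oplus\langle v,Av\rangle$. So there is a unique monic quadratic $P$ with $P(A)v\in D$. Write
\[
Pv=wf+g\quad\text{in }\C[z],\qquad\deg w\leq1,\quad g\in D.
\]
Put $u=\lfloor g/P\rfloor=\sum_{i<n-4}u_iz^i$, where $\lfloor\ \rfloor$ denotes the polynomial part of a rational function. Then $v=\lfloor wf/P\rfloor+u$.

Conversely, let $(P,w,u)$ be near $(P_0,1,0)$ and define $v$ by this last formula. Then
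\begin{equation}\label{eq:Pv}
Pv=wf+\big(Pu-(wf\bmod P)\big),
\end{equation}
and the term in parentheses lies in $D$ because $n\geq4$. The two constructions are therefore mutually inverse, and the coefficients of $P$, $w$ and $u$ are local coordinates for $v$.

\smallskip
\emph{Coordinates for $\varphi$.} A covector vanishing on $v$ and $Av$ is freely determined by its restriction to
\[
D=\langle1,z\rangle\oplus\langle Pz^i\mid0\leq i<n-4\rangle.
\]
Put $\psi_i=\varphi(Pz^i)$. The polynomial $w$ is close to $1$, so it is invertible modulo $P$. Hence there is a unique polynomial $c$ of degree at most one with
\[
\varphi(wg\bmod P)=\partial_P(cg)\quad\text{for all }g\in\C[z].
\]
The assignment $\varphi|_{\langle1,z\rangle}\mapsto c$ is a linear isomorphism which depends holomorphically on $(P,w)$. So $(P,w,u,c,\psi)$ is a system of local coordinates on $B(A)$, with $c=1$ and $\psi=0$ at the base point. From $F=\varphi P(A)v$ and \eqref{eq:Pv} we obtain
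\begin{equation}\label{eq:F}
F=\sum_iu_i\psi_i-\partial_P(cf).
\end{equation}
It remains to simplify the last term. Let $t_1,t_2$ be the roots of $P$.

\smallskip
\textbf{Case 1.} Suppose $a\neq b$, with $t_1$ near $a$ and $t_2$ near $b$. We can write $cf=\zeta_1^{\nu_1}$ near $a$ and $cf=\zeta_2^{\nu_2}$ near $b$, where $\zeta_1,\zeta_2$ are local coordinates on the $z$-line which depend holomorphically on $c$. Replace the coordinates of $P$ by $s_1=\zeta_1(t_1)$ and $s_2=\zeta_2(t_2)$. Then $\partial_P(cf)$ is a unit times
\[
C=s_1^{\nu_1}-s_2^{\nu_2}.
\]
The curve $C=0$ has $\gcd(\nu_1,\nu_2)\geq2$ components.

\smallskip
\textbf{Case 2.} Suppose $a=b$. Write $cf=\zeta^\nu$ near $a$ in the same way. The coordinate change $\zeta$ induces a local isomorphism of symmetric squares. So we may replace the coordinates of $P$ by $s_1=\zeta(t_1)+\zeta(t_2)$ and $s_2=\zeta(t_1)\zeta(t_2)$. The divided difference $(\zeta(t_1)-\zeta(t_2))/(t_1-t_2)$ is a unit. Hence $\partial_P(cf)$ is a unit times
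\[
C=\frac{\zeta(t_1)^\nu-\zeta(t_2)^\nu}{\zeta(t_1)-\zeta(t_2)}=s_1^{\delta}\prod_{0<l<\nu/2}\Big(s_1^2-4\cos^2\big(\tfrac{\pi l}{\nu}\big)s_2\Big),
\]
where $\delta=1$ for even $\nu$ and $\delta=0$ for odd $\nu$. The curve $C=0$ has $\nu/2$ or $(\nu-1)/2$ components respectively, and thus at least two.

\smallskip
In both cases $C$ is weighted homogeneous, and the unit depends only on $(s_1,s_2,c)$. Rescaling the $\psi_i$ in \eqref{eq:F} now gives the asserted form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
The hypersurface $\{F=0\}\subset B(A)$ is a principal $(\C^*)^2$-bundle over $Z(A)$. So the claim for $Z(A)$ follows from Lemmas~\ref{lem:normalform} and~\ref{lem:suspension}, with $e=n-4$.

For $Z'(A)$, consider the variety of pairs consisting of a point $(v,\varphi)\in B(A)$ and a point of $Z'(A)$ with $L_1=\C v$ and $M_1=\ker\varphi$. It is a principal $(\C^*)^2$-bundle over an open subset of $Z'(A)$. To describe it, introduce the vector bundles
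\[
\mathcal G=\ker\varphi/\C v,\qquad\mathcal E=(\ker\varphi\cap\ker\varphi A)/\C v,\qquad\mathcal E'=\ker\varphi/\langle v,Av\rangle
\]
on $B(A)$, of ranks $n-2$, $n-3$ and $n-3$. Let $\theta\colon\mathcal E\to\mathcal E'$ be the natural map. A subspace $L_2$ with $L_1\subset L_2\subset M_1$ and $AL_2\subset M_1$ is the same as a line in $\mathcal E$. A subspace $M_2$ with $L_1+AL_1\subset M_2\subset M_1$ is the same as a hyperplane in $\mathcal E'$. The remaining condition $L_2\subset M_2$ says that $\theta$ maps the line into the hyperplane.

We work near the point given by Lemma~\ref{lem:normalform}, at which $F$ vanishes. Choose a local section $\eta$ of $\mathcal G$ with $\varphi A\eta=1$. Then $\eta_0=Av-F\eta$ is a non-vanishing local section of $\mathcal E$. Extend it to a frame $\eta_0,\dots,\eta_{n-4}$ of $\mathcal E$. The images of $\eta,\eta_1,\dots,\eta_{n-4}$ form a frame of $\mathcal E'$, and in these frames
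\[
\theta=\mathrm{diag}(-F,1,\dots,1).
\]
Consider the affine chart in which the line is $(1:x_1:\dots:x_{n-4})$ and the hyperplane has equation $(1:-y_1:\dots:-y_{n-4})$. There our variety is defined by
\[
F+\sum_ix_iy_i=0.
\]
Substitute the normal form of $F$ and absorb the unit into the $x_i$. Lemma~\ref{lem:suspension}, with $e=2(n-4)$, finishes the proof.
\end{proof}

\section{Second part of proof of Theorem B and proof of Theorem A}\label{sec:second}

In this section we show that, when $h$ has at least two corners, rational smoothness would descend from $\Hess(A,h)$ to $Z(A)$ or to $Z'(A)$. Which of the two occurs depends on the value $h(h(1))$. In each case we let the matrix vary and construct a projective morphism between smooth varieties, so that Lemma~\ref{lem:descent} applies. The main point to check is that this morphism is surjective.

\begin{proposition}\label{prop:caseI}
Let $h$ be indecomposable with $h(h(1))<n$, and let $A_0\in\gl(n,\C)$. If $\Hess(A_0,h)$ is rationally smooth, then so is $Z(A_0)$.
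\end{proposition}

\begin{proof}
Put $a=h(1)$ and $b=h(a)$. Then $1<a<b<n$, and in particular $n\geq4$. Let
\[
\mathcal Z=\{(A,[v],[\varphi])\mid A\in\gl(n,\C),\ ([v],[\varphi])\in Z(A)\}.
\]
This is an equivariant fiber bundle over the $\GL_n(\C)$-homogeneous variety $\{\varphi v=0\}\subset\PP(V)\times\PP(V^*)$. Its fiber over $([e_1],[e_n^*])$ consists of the matrices such that
\[
A_{n1}=0,\qquad\sum_{i=2}^{n-1}A_{ni}A_{i1}=0,\qquad(A_{i1})_{1<i<n}\neq0,\qquad(A_{ni})_{1<i<n}\neq0.
\]
Projection to $(A_{i1})_{1<i<n}$ exhibits this fiber as a non-empty open subset of a vector bundle over $\C^{n-2}\setminus\{0\}$. Hence $\mathcal Z$ is smooth and irreducible.

The triples $(A,V_\bullet,[\varphi])$ with $(A,V_\bullet)\in\mathcal X_h$ and $\varphi|_{V_b}=0$ form a projective bundle over $\mathcal X_h$. If $v$ spans $V_1$, then $v$, $Av$ and $A^2v$ lie in $V_b$, so $\varphi$ kills them. Let $\mathcal Y$ be the open subset of this bundle on which $v\wedge Av\neq0$ and $\varphi\wedge\varphi A\neq0$. Then $\mathcal Y$ is smooth, and
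\[
\pi\colon\mathcal Y\to\mathcal Z,\qquad(A,V_\bullet,[\varphi])\mapsto(A,[v],[\varphi]),
\]
is projective. The preimage of $\{A_0\}\times Z(A_0)$ is open in a projective bundle over $\Hess(A_0,h)$, and so is rationally smooth. By Lemma~\ref{lem:descent}, it only remains to show that $\pi$ is surjective.

The image of $\pi$ is closed. So it suffices to show that it contains the open subset of $\mathcal Z$ where $\varphi A^3v\neq0$. This subset is non-empty, as one sees by taking $Ae_i=e_{i+1}$ for $i<n$, $v=e_1$ and $\varphi=e_4^*$.

At a point of this subset, the matrix $(\varphi A^{s+t}v)_{0\leq s,t\leq3}$ is anti-triangular and invertible. Therefore
\[
V=K\oplus\langle v,Av,A^2v,A^3v\rangle,\qquad\text{where }K=\bigcap_{s=0}^3\ker\varphi A^s.
\]
Moreover $AK\subset\bigcap_{s=0}^2\ker\varphi A^s=K\oplus\C v$. Compose $A|_K$ with the projection onto $K$, and triangularize the resulting endomorphism. We obtain a complete flag $0=U_0\subset\dots\subset U_{n-4}=K$ with $AU_i\subset U_i+\C v$. Define
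\[
V_i=\begin{cases}\langle v\rangle+U_{i-1}&\text{for }1\leq i<a,\\ \langle v,Av\rangle+U_{i-2}&\text{for }a\leq i<b,\\ \langle v,Av,A^2v\rangle+U_{b-3}&\text{for }i=b.\end{cases}
\]
Then $\varphi$ vanishes on $V_b$. We have $AV_i\subset V_a\subset V_{b}$ for $i<a$, and $AV_i\subset V_b$ for $a\leq i<b$.

Whenever $AV_{i-1}\subset V_i$, the space $V_i+AV_i$ has dimension at most $i+1$. So we can successively choose $V_{b+1},\dots,V_n$ with $AV_i\subset V_{i+1}$ for $b\leq i<n$. Finally, $h(i)\geq a$ for all $i$, while $h(i)\geq b$ for $i\geq a$ and $h(i)\geq i+1$ for $i<n$. Hence $V_\bullet\in\Hess(A,h)$, and we have found a preimage.
\end{proof}

\begin{proposition}\label{prop:caseII}
Let $h$ have at least two corners and satisfy $h(h(1))=n$, and let $A_0\in\gl(n,\C)$. If $\Hess(A_0,h)$ is rationally smooth, then so is $Z'(A_0)$.
\end{proposition}

\begin{proof}
Let $(j,k)$ and $(j',k')$ be the first two corners, so that $k=h(1)$ and $k'=h(j+1)$. Since $h(k)=n>h(j')$, we have
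\[
1\leq j<j'<k<k'<n.
\]
In particular $n\geq5$. Let $\mathcal Z'$ be the variety of pairs consisting of a matrix $A$ and a point of $Z'(A)$. It is a vector bundle over a partial flag variety, so it is smooth and irreducible.

Let $\mathcal Y'$ parametrize a point $(A,V_\bullet)\in\mathcal X_h$ together with subspaces $L_1\subset L_2$ and $M_2\subset M_1$, of dimensions $1,2$ and codimensions $2,1$, such that
\[
L_1\subset V_j,\qquad L_2\subset V_{j'},\qquad V_k\subset M_2,\qquad V_{k'}\subset M_1.
\]
Choosing $L_1,L_2,M_1,M_2$ in this order shows that $\mathcal Y'$ is a tower of projective bundles over $\mathcal X_h$. The displayed conditions imply $L_2\subset M_2$, $AL_1\subset M_2$ and $AL_2\subset M_1$. So forgetting $V_\bullet$ defines a projective morphism $\mathcal Y'\to\mathcal Z'$. The preimage of $\{A_0\}\times Z'(A_0)$ is a tower of projective bundles over $\Hess(A_0,h)$. By Lemma~\ref{lem:descent}, it is again enough to prove surjectivity.

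At a point of $\mathcal Z'$, choose vectors and covectors with
\[
L_1=\langle v_1\rangle,\quad L_2=\langle v_1,v_2\rangle,\quad M_1=\ker\varphi_1,\quad M_2=\ker\varphi_1\cap\ker\varphi_2.
\]
Then $\varphi_sv_t=0$ for all $s,t$, and $\varphi_1Av_1=\varphi_1Av_2=\varphi_2Av_1=0$. It suffices to find a preimage on the open subset where
\[
\varphi_1A^2v_1\neq0\qquad\text{and}\qquad\varphi_2Av_2\neq0.
\]
This subset is non-empty. For example, take $Ae_1=e_2$, $Ae_2=e_3$ and $Ae_4=e_5$, with $(v_1,v_2)=(e_1,e_4)$ and $(\varphi_1,\varphi_2)=(e_3^*,e_5^*)$.

Put
\[
K'=\ker\varphi_1\cap\ker\varphi_2\cap\ker\varphi_1A,\qquad K=K'\cap\ker\varphi_1A^2\cap\ker\varphi_2A.
\]
Then $L_2\subset K'$ and $AK\subset K'$. The covectors $\varphi_1A^2,\varphi_2A$ pair with $v_1,v_2$ by an invertible triangular matrix, so $K'=K\oplus L_2$. Likewise, $\varphi_1,\varphi_2,\varphi_1A$ pair with $A^2v_1,Av_2,Av_1$ by an invertible triangular matrix. Hence the five vectors
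\begin{equation}\label{eq:five}
v_1,\quad v_2,\quad Av_1,\quad Av_2,\quad A^2v_1
\end{equation}
form a basis of a complement of $K$ in $V$. As in the previous proof, $K$ has a basis $w_1,\dots,w_{n-5}$ with $Aw_i\in\langle w_1,\dots,w_i\rangle+L_2$.

Form an ordered basis of $V$ by placing the vectors \eqref{eq:five} in the positions $1,j',k,k',n$ respectively, and $w_1,\dots,w_{n-5}$, in this order, in the remaining positions. Let $V_\bullet$ be the corresponding flag. Then $L_1\subset V_j$ and $L_2\subset V_{j'}$. Also
\[
V_k\subset K'+AL_1\subset M_2,\qquad V_{k'}\subset K'+AL_2\subset M_1.
\]
It remains to verify the Hessenberg conditions:
\begin{itemize}
\item for $i\leq j$, we have $AV_i\subset V_i+L_2+AL_1\subset V_k=V_{h(i)}$;
\item for $j<i<k$, we have $AV_i\subset V_i+L_2+AL_2\subset V_{k'}\subset V_{h(i)}$;
\item for $i\geq k$ there is no condition, since $h(i)=n$.
\end{itemize}
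Thus $V_\bullet\in\Hess(A,h)$, which gives the required preimage.
\end{proof}

We can now finish the proofs of both main theorems.

\begin{proof}[Proof of Theorem B (2)]
The function $h$ has at least two corners, so either Proposition~\ref{prop:caseI} or Proposition~\ref{prop:caseII} applies to it. If $\Hess(A,h)$ were rationally smooth, then one of $Z(A)$ and $Z'(A)$ would be rationally smooth. This contradicts Proposition~\ref{prop:bad}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $h$ takes at most two values, apply Theorem B (1). Otherwise $h$ takes at least three values, all of which are at least $2$. Then $n\geq4$, so $\N$ satisfies \eqref{star}, and Theorem B (2) applies.
\end{proof}

\begin{corollary}\label{cor:product}
Let $h$ be an arbitrary Hessenberg function. Let $r_1<\dots<r_l=n$ be its fixed points, and put $r_0=0$. Then $\Hess(\N,h)$ is rationally smooth if and only if $h$ takes at most two values on each interval $\{r_{s-1}+1,\dots,r_s\}$.
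\end{corollary}

\begin{proof}
For $V_\bullet\in\Hess(\N,h)$, the subspace $V_{r_s}$ is $\N$-stable, and so equals $\ker\N^{r_s}$. Therefore $\Hess(\N,h)$ is the product of the regular nilpotent Hessenberg varieties of the spaces $\ker\N^{r_s}/\ker\N^{r_{s-1}}$. Their Hessenberg functions $i\mapsto h(r_{s-1}+i)-r_{s-1}$ are indecomposable. Apply Theorem A to each factor.
\end{proof}

\section{Connection to Poincar\'e duality}\label{sec:PD}

We close by comparing Theorem A with what is known globally. Let $\mathsf S$ be a regular semisimple matrix. Abe, Harada, Horiguchi and Masuda \cite{AHHM} proved that $H^*(\Hess(\N,h))$ is a Poincar\'e duality algebra. They also showed that it is isomorphic to the ring of invariants $H^*(\Hess(\mathsf S,h))^{\mathfrak S_n}$ for Tymoczko's action of the symmetric group. Both facts are typical of the quotient of a smooth projective variety by a finite group. Our classification rules out such an explanation in most cases.

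\begin{corollary}
Let $h$ be indecomposable and take at least three values. Then the rational cohomology of $\Hess(\N,h)$ satisfies Poincar\'e duality, but $\Hess(\N,h)$ is not homeomorphic to any complex variety with finite quotient singularities. In particular, this holds for the Peterson variety $Pet_n$ whenever $n\geq4$.
\end{corollary}

\begin{proof}
The first assertion is the result of \cite{AHHM} just recalled. A variety with finite quotient singularities is rationally smooth, and rational smoothness is preserved by homeomorphisms. So the second assertion follows from Theorem A. The Peterson variety corresponds to $h=(2,3,\dots,n,n)$, which takes $n-1$ values.
\end{proof}

In particular, the Carrell--Peterson criterion does not carry over from Schubert varieties to regular nilpotent Hessenberg varieties, although both are subvarieties of the flag variety paved by their intersections with Schubert cells.

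\end{document}
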